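# A short proof that partially hyperbolic foliations of circle bundles are horizontal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl and Potrie proved that the center-stable and center-unstable branching foliations of a partially hyperbolic diffeomorphism of a circle bundle over a higher-genus surface are horizontal. We give a short proof. Its dynamical part is an estimate in the homology of the base. Closed center leaves, which account for most of the original proof, are handled by measuring an angle in a slit plane.

## 1. Introduction

A $C^1$ diffeomorphism $f$ of a closed 3-manifold $M$ is *partially hyperbolic* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles and a metric such that, for unit vectors $v^s,v^c,v^u$ in these bundles at any one point,

$$\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|.$$

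Write $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. A *branching foliation* is a family of complete immersed surfaces that covers $M$, is closed under limits, and has no topological crossings. When $M$ is a circle bundle, a leaf is *vertical* if it contains a loop freely homotopic to a nonzero power of the fiber. A foliation or branching foliation is *horizontal* if it has no vertical leaf.

**Theorem 1** (Hammerlindl–Potrie [HP, Theorem 1.3]). *Let $f$ be a partially hyperbolic diffeomorphism of a circle bundle $M$ over a closed oriented surface $S$ of genus at least two. Every $f$-invariant branching foliation tangent to $E^{cs}$ or to $E^{cu}$ is horizontal.*

**Corollary 2** ([HP, Theorem 1.5]). *A closed Seifert manifold over a hyperbolic orbifold $\Sigma$ supports a partially hyperbolic diffeomorphism if and only if it finitely covers $T^1\Sigma$.*

The other closed Seifert manifolds have virtually nilpotent fundamental group and were treated in [HP15, Appendix A]. So Corollary 2 settles which Seifert manifolds support such diffeomorphisms.

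**Earlier work.** The analogue of Corollary 2 for Anosov flows is due to Ghys and Barbot. Hammerlindl, Potrie and Shannon [HPS, Theorem 3.1] proved Theorem 1 when $f$ is chain recurrent, dynamically coherent, homotopic to the identity, pseudo-Anosov on the base, or absolutely partially hyperbolic. To my knowledge, [HP] is the only available proof of the general case. Fenley and Potrie [FP] have since classified chain-transitive partially hyperbolic diffeomorphisms in dimension three, and they announce a general classification with Hammerlindl. We do not use that theory.

**What is new.** The statements above are known, and the contribution is the proof. From [HP] we keep the plan: apply Brittenham's theorem, exclude one-ended center leaves by comparing a stable ray with an unstable ray, and apply Poincaré–Hopf to chords of the center flow. We use no lemma of [HP]. There are three changes.

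1. One-ended center leaves are excluded by linear algebra in $H_1(S;\mathbb R)$ (Section 3). We need no periodic leaves, coarse contraction or graph transforms.
2. Closed center leaves are left where they are (Sections 4 and 5). In [HP] they are shown to be finite in number and unique in their leaves. They are then isotoped to fibers, and the indices of their return maps are computed. We use only two immediate facts: they persist, and those in one leaf run in the same direction.
3. The final contradiction comes from applying one index inequality to both foliations (Section 6).

We also do not need to exclude parallel leaves, straighten leaves to geodesics, or average vector fields.

The homological estimates are in the tradition of Schwartzman [Sc] and Franks [Fr], and the length bound follows the length-versus-volume idea of [BI]. Measuring angles against a planar foliation is in the spirit of Le Calvez's topological angles.

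## 2. Setting

Vertical leaves lift to vertical leaves in finite covers. After passing to a finite cover and an iterate, we may therefore assume that $E^s,E^c,E^u$ have orientations preserved by $Df$. Then $\pi:M\to S$ is a principal $\mathbb R/\mathbb Z$-bundle. The fiber defines a deck transformation $\tau$ of the universal cover $\widetilde M$, and $\tau$ generates the center of $\pi_1(M)$. Fix a hyperbolic metric on $S$ and let $\widehat M=\widetilde M/\langle\tau\rangle$, a circle bundle over $\mathbb H^2$.

### Quoted results

Foliations of $M$ are $C^0$, with $C^1$ leaves tangent to a continuous plane field. "Transversal" is meant in the topological sense.

**(A)** (Burago–Ivanov [BI, Theorems 4.1 and 7.2]; see also [BFP, Appendix A.1].) There are $f$-invariant branching foliations tangent to $E^{cs}$ and $E^{cu}$. For any such $\mathcal W$ there are a foliation $\mathcal F$, with tangent planes arbitrarily close to those of $\mathcal W$, and a map $\kappa:M\to M$ arbitrarily close to the identity. In $\widetilde M$, the map $\kappa$ induces a bijection from the leaves of $\mathcal F$ to those of $\mathcal W$, and is a diffeomorphism on each leaf. It slides points along a fixed smooth transverse flow, so its leafwise derivative is close to the identity.

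**(B)** (Rodriguez Hertz–Rodriguez Hertz–Ures [HHU]; see [HPS, §2.3].) A torus tangent to $E^{cs}$ or $E^{cu}$ can exist only if $M$ is a torus bundle over the circle. Hence on our $M$ the foliations in (A) have no compact leaves.

**(C)** (Novikov; Solodov [So] in the $C^0$ case.) If a cooriented foliation of $M$ has no compact leaves, then a transversal in $\widetilde M$ meets each lifted leaf at most once.

**(D)** (Brittenham [Br]; see [Ca, §4.10] and [HPS, §2.5].) If a foliation of $M$ has no compact leaves, then a homeomorphism isotopic to the identity carries it to a foliation each of whose leaves is either a union of fibers or transverse to the fibers.

**(E)** (Poincaré–Bendixson.) In a foliation of the plane, the leaves are properly embedded lines and a transversal meets each leaf at most once. In an oriented foliation or lamination of a plane or cylinder, a relatively compact half-leaf accumulates on a closed leaf.

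### Notation

Choose invariant branching foliations tangent to $E^{cs}$ and $E^{cu}$, one of them the one given in Theorem 1. Let $\mathcal F^{cs}$ and $\mathcal F^{cu}$ be close approximations as in (A). It suffices to show that these have no vertical leaves.

The two foliations are transverse. They intersect in an oriented foliation by *center leaves*, which are the orbits of a continuous flow $\phi_t$.

The center-stable branching leaves are saturated by strong stable leaves. Pulling these back by $\kappa$ foliates each leaf of $\mathcal F^{cs}$ by oriented *$s$-curves*. No $s$-curve is closed, and $s$-curves are uniformly transverse to center leaves. Define *$u$-curves* in the leaves of $\mathcal F^{cu}$ in the same way. Replacing $f$ by $f^{-1}$ exchanges $s$ and $u$, so every statement below has a mirror version.

Unless we say otherwise, we transport everything by the homeomorphism that (D) provides for $\mathcal F^{cs}$. We call this working in *$cs$-coordinates*. The other foliations are then only topological, and lengths of $s$-curves always refer to the original metric. Changing between the original, $cs$- and $cu$-coordinates moves points of $\widehat M$ a bounded distance, and so does $\kappa$.

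Let $\Lambda$ be the compact set where $\mathcal F^{cs}$ is tangent to the fibers. Then $\Lambda=\pi^{-1}(\lambda)$ for an oriented lamination $\lambda\subset S$ with a continuous unit tangent field. By (B), $\lambda$ has no closed leaves, so the leaves in $\Lambda$ are cylinders.

Every fiber outside $\Lambda$ is a transversal. By (C), the lifts to $\widetilde M$ or $\widehat M$ of leaves outside $\Lambda$ project injectively to $\mathbb H^2$. Thus a leaf is vertical if and only if it lies in $\Lambda$, and if and only if its lifts to $\widetilde M$ are $\tau$-invariant.

Fix a connection on $M\to S$. For $p$ in the lift $\widetilde\Lambda\subset\widetilde M$, let $p+(x+iy)$ be the point reached by parallel transport for length $x$ along the leaf of $\lambda$, followed by translation by $y$ along the fiber. This is a continuous action of $\mathbb C$ on $\widetilde\Lambda$, simply transitive on each leaf. So $q-p\in\mathbb C$ is defined for $p,q$ in the same leaf, and

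$$\tau p-p=i .$$

The letter $C$ denotes positive constants that may change from line to line.

## 3. There are no one-ended center leaves

Let $H=H_1(S;\mathbb R)$. Choose a smooth map $\Phi:\mathbb H^2\to H$ with $\Phi(gz)=\Phi(z)+[g]$ for $g\in\pi_1(S)$, and regard it also as a map on $\widehat M$. It is Lipschitz. For a path $\gamma$ in $S$ or $M$, let $[\gamma]\in H$ be the increment of $\Phi$ along a lift of $\gamma$. Moving the endpoints of the lift a bounded distance changes $[\gamma]$ by a bounded amount.

**Lemma 3.** *Every arc $\sigma$ in a leaf of $\lambda$ satisfies $\|[\sigma]\|\ge \operatorname{length}(\sigma)/C-C$. In particular, the leaves of $\lambda$ lift to quasigeodesics of $\mathbb H^2$.*

*Proof.* A leaf of $\lambda$ is not closed, so it crosses some short transverse arc at least three times. Take a subarc $I$ that has its endpoints on the leaf and also meets the leaf in its interior. Close $I$ to a loop $\beta$ with an arc of the leaf.

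Leaves do not cross each other, and they all cross $I$ in the same direction. So, for a suitable orientation of $\beta$, the intersection form satisfies

$$[\beta]\cdot[\sigma]\ \ge\ \#(\sigma\cap I)-C_\beta$$

for every positively oriented leaf arc $\sigma$. By compactness, there are finitely many such arcs $I$ whose union meets every leaf arc of some fixed length. Add the corresponding inequalities. ∎

Since $f_*$ preserves the center of $\pi_1(M)$, the map $f$ has a lift $\hat f$ to $\widehat M$ and induces an automorphism $A$ of $H$. The function $\Phi\circ\hat f-A\Phi$ is $\pi_1(S)$-invariant, hence bounded. Therefore

$$\|[f\gamma]-A[\gamma]\|\le C\quad\text{for every path }\gamma. \tag{1}$$

Let $H^-=\{v\in H: A^nv\to0 \text{ as } n\to+\infty\}$. Let $\Pi:H\to H^-$ be the projection along the remaining generalized eigenspaces of $A$.

**Lemma 4.**

(a) *The vectors $\Pi[\gamma]$ are uniformly bounded as $\gamma$ ranges over all strong unstable arcs.*

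(b) *Let $\gamma_j$ be strong stable arcs of length at most $CR_j$, where $R_j\to\infty$. If $[\gamma_j]/R_j\to v$, then $v\in H^-$.*

*Proof.* (a) By (1), $[\gamma]=A^n[f^{-n}\gamma]+\sum_{m=0}^{n-1}A^me_m$ with $\|e_m\|\le C$. Apply $\Pi$ and let $n\to\infty$. We have $[f^{-n}\gamma]\to0$ and $\sum_m\|A^m\Pi\|<\infty$.

(b) Let $\mu<1$ bound $\|Df|_{E^s}\|$. By (1), $\|A^n[\gamma_j]\|\le C\mu^nR_j+C_n$, with $C_n$ independent of $j$. Divide by $R_j$ and let $j\to\infty$. This gives $\|A^nv\|\le C\mu^n$. ∎

**Proposition 5.** *Let $L\subset\Lambda$ be a leaf. Every center leaf that is a properly embedded line in $L$ joins the two ends of $L$.*

*Proof.* Suppose that both ends of such a center leaf $c$ tend to the same end of $L$. We may assume that this end is $x\to+\infty$ and that $c\subset\{x>0\}$. Lift $L$ and $c$ to $\widehat M$. By Lemma 3 and the Morse lemma, $c$ is properly embedded in $\widehat M$, and the projection of $\{x\ge0\}\subset L$ is at finite Hausdorff distance from a geodesic ray $\rho\subset\mathbb H^2$.

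*Step 1: an $s$-ray follows $\rho$ with linear length.* The line $c$ bounds an open disc $D\subset\{x>0\}$ in $L$. The $s$-curves all cross $c$ in the same direction, so one half $r^s$ of the $s$-curve through a point of $c$ stays in $D$. It is unbounded by (E). For large $R$, let $\gamma_R$ be its initial arc up to the first point with $x=R$. We claim that

$$\operatorname{length}(\gamma_R)\le CR. \tag{2}$$

By uniform transversality there is $\varepsilon>0$ with the following property. If $p,q$ are $\varepsilon$-close in $L$, then the $s$-curve through $p$ meets the center leaf of $q$ within length $1$ of $p$. If $p,q\in r^s$, this meeting point is $q$ itself, because $r^s$ meets each center leaf of the plane $D$ at most once.

So a subset of $L$ of diameter less than $\varepsilon$ contains at most length $2$ of $r^s$. The annulus $\{0\le x\le R\}$ contains $\gamma_R$ and is covered by $O(R)$ such subsets. This proves (2).

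*Step 2: an unbounded $u$-ray follows $\rho$.* Let $F\subset\widehat M$ be the $cu$-leaf containing $c$. In this step we use $cu$-coordinates. In them $c$ is still properly embedded, and $\pi(c)$ lies in a closed neighborhood $N$ of $\rho$ of finite radius. We show that $c$ bounds a closed half-plane $D^u\subset F$ that is properly embedded in $\widehat M$ and projects into $N$.

Suppose first that $F$ is vertical. Then $F$ is the cylinder over a quasigeodesic, and only one end of this quasigeodesic can stay in $N$. So both ends of $c$ tend to the same end of $F$. The half-plane that $c$ bounds in $F$ projects into $\pi(c)$, as required.

Suppose now that $F$ is not vertical. Then $\pi|_F$ is injective, so $\pi(c)$ is a properly embedded line. Since $\mathbb H^2\setminus N$ is connected, $\pi(c)$ bounds a closed half-plane $B\subset N$. The projection of a vertical $cu$-leaf misses $\pi(c)$. Being a complete quasigeodesic, it is not contained in $N$, so it misses $B$. Hence $\mathcal F^{cu}$ is transverse to the compact fibers over the simply connected set $B$, and its leaves over $B$ are sections. Let $D^u$ be the section containing $c$.

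In both cases, one half $r^u$ of the $u$-curve through a point of $c$ stays in $D^u$. It is unbounded by (E).

*Step 3: contradiction.* Take initial arcs $\gamma'_j$ of $r^u$ whose endpoints tend to infinity. These endpoints lie at bounded distance from fibers $\{x=R_j\}$ of $L$, with $R_j\to\infty$. So the differences $[\gamma'_j]-[\gamma_{R_j}]$ are bounded.

By Lemma 3, $\|[\gamma_{R_j}]\|$ is comparable to $R_j$. Along a subsequence, $[\gamma_{R_j}]/R_j$ and $[\gamma'_j]/R_j$ therefore have a common limit $v\ne0$. The maps $\kappa$ turn these arcs into strong stable and strong unstable arcs, without affecting the limit or the bound (2). Lemma 4(b) gives $v\in H^-$, while Lemma 4(a) gives $\Pi v=0$. Hence $v=0$, a contradiction. ∎

The rest of the proof is topological.

## 4. The angle between the center flow and the fibers

In a vertical leaf, closed center leaves and simple closed transversals to the center foliation are essential, by (E). Each is therefore homotopic to the fiber or its inverse. We call a closed center leaf in a vertical leaf a *circle*. It is an *up* or a *down* circle according to its oriented homotopy class.

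Let $\Lambda_+$ be the union of the leaves in $\Lambda$ with no down circle, and $\Lambda_-$ the union of those with no up circle. Thus $\Lambda_+\cap\Lambda_-$ is the union of the leaves with no circle. We say that a point of $\widetilde\Lambda$ is on a circle if its image in $M$ is.

**Lemma 6.** *Let $p$ lie in a leaf $\widetilde L\subset\widetilde\Lambda$ covering $L\subset\Lambda$.*

(a) *If $p$ is not on a circle, a transversal to the center foliation of $\widetilde L$ joins $p$ to $\tau p$.*

(b) *The point $p$ is on a circle if and only if its $cu$-leaf is vertical.*

(c) *The sets $\Lambda_+$ and $\Lambda_-$ are closed, and their union is $\Lambda$.*

*Proof.* (a) The endpoints of a transversal can be slid along leaves, so it suffices to join the center leaves of $p$ and $\tau p$. Let $c\subset L$ be their common image. If $c$ meets a simple closed transversal, lift that transversal.

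Otherwise $c$ crosses no flow box twice, so it is properly embedded. By Proposition 5 it joins the two ends of $L$, and so it meets every essential loop. Hence $L$ has no circle and no simple closed transversal. The same reasoning now shows that every center leaf of $L$ joins the two ends.

Any two center leaves of $\widetilde L$ are then separated by a third, namely the leaf through any point between them. The leaf space of $\widetilde L$ is thus Hausdorff. It is therefore a line, and any two distinct leaves are joined by a transversal.

(b) If $p$ is on a circle, its $cu$-leaf contains $\tau p$ and is vertical. If not, the path in (a) is a transversal to $\mathcal F^{cu}$. By (C), the $cu$-leaf of $p$ does not contain $\tau p$.

(c) An up circle and a down circle in one leaf would bound an annulus that $s$-curves enter along both boundary components, or leave along both. By (E) there would be a closed $s$-curve. So $\Lambda=\Lambda_+\cup\Lambda_-$.

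For closedness, we show that circles persist with their direction. Suppose $\phi_t(p)=\tau p$, and let $\widetilde F$ be the $\tau$-invariant $cu$-leaf through $p$. Every leaf $\widetilde L'\subset\widetilde\Lambda$ near $\widetilde L$ meets $\widetilde F$ at a point $p'$ near $p$. Both $\phi_t(p')$ and $\tau p'$ lie in $\widetilde L'\cap\widetilde F$ and are near $\tau p$. By (C) they lie on the same local center leaf. Hence $\phi_{t'}(p')=\tau p'$ for some $t'$ near $t$. ∎

Fix a small $\eta>0$. For $p\in\widetilde L\subset\widetilde\Lambda$, the backward orbit

$$r(p)=\{\phi_t(p):t\le0\}$$

is a properly embedded ray. The slit plane $\widetilde L\setminus r(p)$ is connected and simply connected, so $q\mapsto\arg(q-p)$ has a continuous branch $a_p$ on it.

If $p$ lies over $\Lambda_+$, then $\tau p\notin r(p)$. If $p$ lies over $\Lambda_-$, then $\tau^{-1}p\notin r(p)$. We may therefore define

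$$\theta_\pm(p)=a_p(\phi_\eta p)-a_p(\tau^{\pm1}p).$$

These numbers do not depend on the branch and are invariant under deck transformations. They give functions $\theta_\pm:\Lambda_\pm\to\mathbb R$ with

$$\arg(\phi_\eta p-p)\equiv\theta_\pm(p)\pm\tfrac\pi2\pmod{2\pi}. \tag{3}$$

**Lemma 7.** *The functions $\theta_\pm$ are continuous, and $|\theta_+-\theta_-|=\pi$ on $\Lambda_+\cap\Lambda_-$.*

*Proof.* We prove continuity for $\theta_+$. For $\theta_-$, replace $\tau$ by $\tau^{-1}$.

Let $p_n\to p$ in the lift of $\Lambda_+$. Choose a path $\delta$ from $\phi_\eta p$ to $\tau p$ as follows. If $p$ is on a circle, follow the center leaf. Otherwise use a transversal, which exists by Lemma 6(a). In both cases $\delta$ avoids $r(p)$.

Translate $\delta$ to the leaf of $p_n$ using the $\mathbb C$-action, and adjust its initial point. This gives paths $\delta_n$ from $\phi_\eta p_n$ to $\tau p_n$ with $\delta_n-p_n\to\delta-p$ uniformly. It suffices to show that $\delta_n$ avoids $r(p_n)$ for large $n$, since $\theta_+(p_n)$ can then be computed along $\delta_n$.

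If this fails, then along a subsequence there are points $q_n=\phi_{-t_n}(p_n)\in\delta_n$, with $t_n\ge0$, converging to a point $q\in\delta$. There are two cases.

- Suppose $q=\phi_t(p)$ with $t>0$. Then $q_n$ and $\phi_t(p_n)$ lie on one center leaf and both tend to $q$. By (C), a center leaf in $\widetilde M$ crosses a small flow box at most once. So $t+t_n\to0$, which is impossible.
- Otherwise a nontrivial transversal joins $\phi_\eta p$ to $q$. Extend it slightly at both ends. The $cu$-leaf of $p_n$ contains $\phi_\eta p_n$ and $q_n$, so for large $n$ it meets this transversal twice. This contradicts (C).

For the second claim, let $p$ lie over $\Lambda_+\cap\Lambda_-$. The $\tau$-translates of a transversal from $p$ to $\tau p$ form a $\tau$-invariant transversal $\Delta$. By (E) it is embedded and meets $r(p)$ only at $p$. So $\theta_-(p)-\theta_+(p)$ is the change of $\arg(\,\cdot-p)$ along a path from $\tau^{-1}p$ to $\tau p$ that runs on the side of $\Delta$ opposite to $r(p)$.

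If $\Delta$ is a straight vertical line, this change is $\pm\pi$. In general $\Delta$ covers an essential simple closed curve in the cylinder $L$, and an isotopy of $L$ carries that curve to a fiber. Move $p$ and the path by the lifted isotopy, which commutes with $\tau$. The change of argument varies continuously and stays in $\pi+2\pi\mathbb Z$, so it is constant. ∎

## 5. The index count

**Proposition 8.** *Suppose that $\Lambda\neq\varnothing$. Then:*

(a) *every component of $S\setminus\lambda$ is a disc or an annulus;*

(b) *some leaf in $\Lambda$ contains a circle;*

(c) *some leaf in $\Lambda$ contains no circle.*

*Proof.* *Step 1: two vector fields.* Let $E$ be the oriented tangent plane field of $\mathcal F^{cs}$. Choose the orientation of $\lambda$ so that $(\partial_x,\partial_y)$ is a positive frame of $E$ on $\Lambda$, and use a metric in which this frame is orthonormal.

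Project the short chord $\exp_p^{-1}(\phi_\eta p)$ orthogonally to $E_p$. The leaves are uniformly $C^1$, so for small $\eta$ this gives a continuous section $X$ of $E$ with no zeros on $M$. On $\Lambda$, its direction is close to that of $\phi_\eta p-p$. After a small continuous correction, we may assume that the two directions agree.

Extend $\partial_x$ from $\Lambda$ to a continuous section $Z$ of $E$. Near $\Lambda$, the angle $\psi\in\mathbb R/2\pi\mathbb Z$ from $Z$ to $X$ is defined. By (3),

$$\psi\equiv\theta_\pm\pm\tfrac\pi2\quad\text{on }\Lambda_\pm. \tag{4}$$

Extend the unit tangent field of $\lambda$ to a continuous vector field $T$ on $S$ with finitely many zeros. For a component $P$ of $S\setminus\lambda$, let $\operatorname{ind}P$ be the sum of the indices of the zeros of $T$ in $P$. By Poincaré–Hopf,

$$\sum_P\operatorname{ind}P=\chi(S)<0. \tag{5}$$

*Step 2: the shape of $P$.* We use the standard octopus decomposition (cf. [CC, §5.2]). The path-metric completion of $P$ is the union of a compact surface $Q$ and finitely many spikes $[0,\infty)\times[0,1]$, whose widths tend to zero. It is obtained by covering $\lambda$ with finitely many flow boxes: all but finitely many gaps between plaques are thin, and the thin gaps chain together into strips.

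Let $k$ be the number of spikes. Since $\lambda$ is nonempty and has no closed leaves, $k>0$, and $\partial Q$ consists of $k$ leaf arcs alternating with $k$ transverse arcs. We call the latter *cuts*. By enlarging $Q$ along the spikes, we can make the cuts arbitrarily short and include all zeros of $T$ in $P$.

The double of $Q$ along its leaf arcs has Euler characteristic $2\chi(Q)-k$, and the doubled field $T$ is transverse to its boundary. Poincaré–Hopf gives

$$\operatorname{ind}P=\chi(P)-k/2. \tag{6}$$

*Step 3: the index is a winding number.* Since $Q$ has boundary, the circle bundle has a section $\zeta$ over $Q$. Choose $\zeta$ to be parallel along the cuts, so that their images are short.

Over $P$, the derivative $d\pi$ maps $E$ isomorphically onto $TS$, and it either preserves orientation everywhere or reverses it everywhere. So $Y=d\pi(X\circ\zeta)$ has no zeros in the interior of $Q$. Near $\Lambda$, the vector $d\pi(Z)$ makes an acute angle with $T$.

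Hence, along $\partial Q$ pushed slightly inward, $Y$ makes $\pm\deg(\psi\circ\zeta|_{\partial Q})$ full turns relative to $T$. This number of turns is the difference between the total indices of $Y$ and $T$ in $Q$. Therefore

$$|\operatorname{ind}P|=|\deg(\psi\circ\zeta|_{\partial Q})|. \tag{7}$$

*Step 4: the estimate.* By Lemma 6(c), $\zeta$ maps each leaf arc of $\partial Q$ into $\Lambda_+$ or into $\Lambda_-$. By (4), the change of $\psi$ along the arc is the difference between the values of $\theta_+$, or of $\theta_-$, at its two ends. The change of $\psi$ along a cut tends to zero as the cuts shrink.

Regroup these terms by cuts. Up to an error tending to zero, $2\pi\deg(\psi\circ\zeta|_{\partial Q})$ is a sum of $k$ jumps $\theta_a(p)-\theta_b(q)$. Here $a,b\in\{+,-\}$, and $p\in\Lambda_a$, $q\in\Lambda_b$ are the ends of the image of a cut.

The sets $\Lambda_\pm$ are compact. By Lemma 7, the absolute value of a jump therefore tends to $0$ if $a=b$, and to $\pi$ if $a\ne b$. With (6) and (7), this gives

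$$|\chi(P)-k/2|=|\operatorname{ind}P|\le k/2 .$$

So $\chi(P)\ge0$, which proves (a).

If (b) fails, then $\Lambda_+=\Lambda$ and we can use $\theta_+$ on every leaf arc. If (c) fails, then $\Lambda_+$ and $\Lambda_-$ are disjoint compact sets, so $a=b$ at every sufficiently short cut. In either case all jumps tend to zero, and $\operatorname{ind}P=0$ for every $P$. This contradicts (5). ∎

## 6. Conclusion

*Proof of Theorem 1.* By symmetry, it suffices to rule out $\Lambda\ne\varnothing$. In that case some leaf in $\Lambda$ contains a circle, by Proposition 8(b). So $\mathcal F^{cu}$ also has a vertical leaf, by Lemma 6(b).

Let $K$ be the union of the vertical $cu$-leaves that contain no circle. By the mirror versions of Proposition 8(c), Lemma 6(c) and Lemma 6(b), the set $K$ is nonempty, compact and disjoint from $\Lambda$. The closure of a leaf $F\subset K$ is therefore a compact subset of $\pi^{-1}(P)$, for some component $P$ of $S\setminus\lambda$.

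By Proposition 8(a), the image $\Gamma$ of $\pi_1(P)$ in $\pi_1(S)$ is trivial or cyclic. The leaf $F$ lifts to a relatively compact subset of $\widehat M/\Gamma$, and this remains true in $cu$-coordinates.

In those coordinates, $F$ is the cylinder over a leaf of a lamination $\lambda^{cu}\subset S$ without closed leaves. That leaf has a relatively compact lift to $\mathbb H^2/\Gamma$, which is a plane or a cylinder. By (E) the lift accumulates on a closed leaf, which projects to a closed leaf of $\lambda^{cu}$. This is a contradiction. ∎

*Proof of Corollary 2.* A finite cover of $T^1\Sigma$ carries the lifted geodesic flow, whose time-one map is partially hyperbolic.

For the converse we use, as [HP] does, the reduction in [HPS, §§6–7]. It concerns a partially hyperbolic diffeomorphism $f$ of a Seifert manifold over a hyperbolic orbifold $\Sigma$. It shows that the manifold finitely covers $T^1\Sigma$, provided that the branching foliations of lifts of iterates of $f$ to circle bundle covers are horizontal. Theorem 1 supplies this hypothesis. ∎
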